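\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\kf}{k_{\rm F}}
\newcommand{\nf}{n_{\rm F}}
\newcommand{\vf}{v_{\rm F}}
\begin{document}

\title{Imbalanced Fermi gases at a narrow Feshbach resonance: rigorous phase diagram and FFLO pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The standard phase diagram of a species-imbalanced resonant Fermi gas comes from a mean-field calculation with a single plane-wave pair field. We remove both approximations for the three-dimensional two-channel Hamiltonian near a narrow resonance, taking the thermodynamic limit first. At fixed pairing scale, we prove that the exact grand potential converges to that of the uniform mean-field theory, on both sides of the resonance and at all Zeeman fields and temperatures. At small gap, we determine it to an accuracy finer than the condensation energy: it is the minimum of the Bogoliubov--de Gennes functional over all pair fields, plus an explicit constant. We then prove that Fulde-Ferrell-Larkin-Ovchinnikov pairing occurs in the exact equilibrium state. In an explicit window above the Clogston field, a finite fraction of the molecules has momenta of the order of the Fermi-surface mismatch.
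\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

Feshbach-resonant atomic gases allow fermionic pairing to be studied with both the interaction and the two populations under control. Unequal populations frustrate pairing, and experiments have shown that the gas responds by separating into paired and polarized regions~\cite{Expt}. The standard theory is due to Sheehy and Radzihovsky~\cite{SR}. It was extended to nonzero temperature in Ref.~\cite{Parish} and is reviewed in Ref.~\cite{RS}. Its phase diagram contains a balanced superfluid (SF), a magnetized superfluid (SF$_{\rm M}$), a normal state (N), and a large region of phase separation. A thin sliver of the finite-momentum paired Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) state~\cite{FFLO} lies just above the Clogston field~\cite{Clogston}.

This diagram rests on two approximations: the pair field is treated as classical, and it is restricted to one plane wave. Both have been questioned. Crystalline pair fields can have lower energy~\cite{Crystal}, and Ref.~\cite{RS} raises the possibility that a lattice of domain walls replaces the phase-separated region. Studies of fluctuations have reached conclusions that range from small corrections~\cite{Devreese}, through algebraic order~\cite{RV}, to an intrinsic instability of the FFLO superfluid~\cite{Wang}. The question is still being pursued with $t$-matrix and variational methods~\cite{Recent}.

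Exact results are much more limited. They are available in one dimension~\cite{OneD} and for reduced BCS Hamiltonians, whose interaction has infinite range~\cite{Reduced}. For short-range interactions in three dimensions, the closest rigorous works are those of Freiji, Hainzl and Seiringer~\cite{FHS} and of Lemm and Roos~\cite{LR}. The latter proves a first-order transition at small imbalance. Both start from the translation-invariant BCS functional, which contains neither fluctuations nor finite-momentum pairing.

Here we start instead from the many-body Hamiltonian. We derive the uniform phase diagram as a limit, with error bounds, and we prove that finite-momentum pairing survives all quantum fluctuations. We know of no earlier proof of FFLO pairing for a three-dimensional Hamiltonian with short-range interactions.

\subsection{Narrow resonance: limits of validity}

Our small parameter is the atom-molecule coupling $g$, or equivalently the resonance width $\gamma\propto g^2$. That mean-field theory should become accurate as $\gamma\to0$ was argued perturbatively in Refs.~\cite{GR,SR}. This argument does not settle the competition between phases, for three reasons. The molecular propagator is nearly gapless. The pair field about which one should expand is unknown. Finally, in the FFLO window studied below, the energy omitted by mean-field theory is more than four times the \emph{entire} BCS condensation energy, however small $\gamma$ is. One must show that this omitted energy is the same for all competing states.

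Our results are asymptotic in $\gamma$. They do not cover broad resonances or the deep BCS regime of exponentially small gap, and they do not assert long-range order.

In Sec.~\ref{sec:model} we define the model and state the results. Section~\ref{sec:lda} bounds the energy of an arbitrary classical pair field, and Sec.~\ref{sec:fluct} controls the fluctuations. We obtain the uniform phases in Sec.~\ref{sec:pd} and the FFLO state in Sec.~\ref{sec:fflo}, and we conclude in Sec.~\ref{sec:end}.

\section{Imbalanced two-channel Fermi gas}
\label{sec:model}

\subsection{Model}

We regularize short distances with a periodic cubic lattice of $V$ sites, and set $\hbar=k_{\rm B}=2m=1$ and the lattice spacing to one. The dispersion is $\epsilon_k=\sum_{i=1}^3e(k_i)$. Here $e$ is smooth, even and $2\pi$-periodic, with $e(t)=t^2$ for $|t|\le1$, $e'>0$ on $(0,\pi)$ and $e''(\pi)<0$. Thus $\epsilon_k=k^2$ at small momenta, $\epsilon_k\ge ck^2$ throughout the Brillouin zone, and the velocity and the density of states are bounded.

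With $\xi_k=\epsilon_k-\mu$, Zeeman energy $h\ge0$ and $P_x=c_{x\downarrow}c_{x\uparrow}$, the Hamiltonian is
\be
\fl H=\sum_{k,\sigma}\xi_kc^\dagger_{k\sigma}c_{k\sigma}-h(N_\uparrow-N_\downarrow)
+\sum_q\omega_qb^\dagger_qb_q+g\sum_x(b_x^\dagger P_x+P_x^\dagger b_x).
\label{H}
\ee
The molecular energy is $\omega_q=\epsilon_q/2+\nu$, where $\nu>0$ is the bare detuning measured from $2\mu$. We write $U=g^2/\nu$.

For a state $\rho$ with entropy $S(\rho)$, let $\Omega[\rho]=[\Tr H\rho-TS(\rho)]/V$. Its minimum $\Omega$ is the exact grand potential. The equilibrium state is the Gibbs state, or any ground state if $T=0$. We denote its magnetization density by $M$ and its molecular density by $n_b$.

The limit $V\to\infty$ is always taken first. We drop terms that vanish in this limit, and our statements hold for every limit point. We write $\int_k$ for $\int d^3k/(2\pi)^3$ and use an overbar for a spatial average. The letters $C$ and $c$ denote positive constants that are independent of $g$, of $V$, and of the gap $\Delta_0$ introduced below.

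Replacing $gb_x$ by an arbitrary complex field $\Delta(x)=\sum_q\Delta_qe^{iq\cdot x}$ gives the Bogoliubov--de Gennes functional
\bea
\fl \Phi[\Delta]=\frac{\overline{|\Delta|^2}}{U}+K[\Delta]+F[\Delta],\qquad
K[\Delta]=\sum_q\frac{\epsilon_q|\Delta_q|^2}{2g^2},
\label{Phi}\\
\fl F[\Delta]=\int_k\xi_k-\frac TV\Tr\ln\Big(2\cosh\frac{\cH-h}{2T}\Big)
=\int_k\xi_k-\frac1{2V}\Tr\varphi(\cH).
\label{F}
\eea
Here $\cH=\xi\tau_3+\hat\Delta$, the Nambu matrix $\hat\Delta$ has off-diagonal entries $\Delta(x)$ and $\Delta(x)^*$, and
\be
\varphi(E)=T\ln[2\cosh(E/T)+2\cosh(h/T)].
\ee
The second form of $F$ uses the symmetry $E\to-E$ of the spectrum. At $T=0$, $\varphi(E)=\max(|E|,h)$. For a constant field, $\Phi$ becomes
\be
\phi(\Delta)=\frac{|\Delta|^2}{U}+\int_k\Big[\xi_k-\varphi\Big(\sqrt{\xi_k^2+|\Delta|^2}\Big)\Big].
\label{phi}
\ee
With the identification $m/4\pi a_{\rm s}=-1/U+\int_k1/2\epsilon_k$, this is the function minimized in Refs.~\cite{SR,Parish,RS}, before the cutoff is removed. All values of $1/a_{\rm s}$ are covered as $U$ and the lattice spacing vary. We write $\phi_*=\min\phi$ and $\Phi_*=\min\Phi\le\phi_*$.

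We also need a notion of the pair field in an exact state. Given a momentum $\kappa\le1/2$, call the molecular modes with $|q|\le\kappa$ \emph{slow} and the others \emph{fast}. For a coherent state $|z\rangle$ of the slow modes, write $\langle z|\rho|z\rangle=p(z)\rho_z$, where $\rho_z$ is a normalized state of the atoms and the fast modes. Then $p(z)$ is a probability density with respect to $\prod_qd^2z_q/\pi$. It defines a random field $\Delta_q=gz_q/\sqrt V$, whose average we denote by $\E$. In particular,
\be
\E|\Delta_q|^2=\frac{g^2}{V}\big(\langle b_q^\dagger b_q\rangle+1\big),\qquad |q|\le\kappa .
\label{husimi}
\ee

\subsection{Main results}

{\em Result A: the full crossover.} Let $U,|\mu|,h,T\le C_0$, with $C_0$ arbitrary, and take $\kappa=g^{1/4}$. Let $\Omega_B=T\int_q\ln(1-e^{-\omega_q/T})$ be the grand potential of free molecules. For small $g$, the equilibrium state satisfies
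\be
|\Omega-\Omega_B-\phi_*|+\E\big[\overline{\phi(\Delta(x))}-\phi_*\big]+\E K[\Delta]\le Cg^{1/4}.
\label{A}
\ee
All three terms are nonnegative. The uniform theory therefore gives both the exact limiting thermodynamics and the local value of the pair amplitude.

The FFLO state appears on a finer scale. From here on, except when discussing Result A, we fix $0<\mu=\kf^2<1/4$. We put $N_0=\kf/4\pi^2$, $\nf=\kf^3/3\pi^2$ and $\vf=2\kf$. We parametrize the detuning by the BCS gap $\Delta_0$, or by the molecular fraction $x_b$ of the balanced superfluid:
\be
\frac1U=\int_k\frac1{2\sqrt{\xi_k^2+\Delta_0^2}},\qquad x_b=\frac{\Delta_0^2}{g^2\nf}.
\label{gap}
\ee

{\em Result B: small gap.} Let $g,h,T\le C_0\Delta_0$ and take $\kappa=\Delta_0^{5/12}$. For small $\Delta_0$,
\be
\fl |\Omega+g^2e_2-\Phi_*|+\E\big[\Phi[\Delta]-\Phi_*\big]\le C\Delta_0^{2+1/13},
\qquad e_2=\frac{(8\ln2-5)\kf^4}{24\pi^4}.
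\label{B}
\ee
The error is negligible compared with the condensation energy $N_0\Delta_0^2/2$. The term $g^2e_2$ is not, since it equals $0.545/x_b$ times that energy. It is, however, independent of $h$, $T$ and the pair field.

{\em Result C: superfluid, FFLO and normal states.} Let $T=0$ and let $g\to0$ at fixed $x_b>0$ and fixed $h/\Delta_0$. The constants may depend on these two ratios. Define
\be
n_\varepsilon=\frac1V\sum_{\varepsilon\Delta_0\le|q|\le\Delta_0/\varepsilon}\langle b_q^\dagger b_q\rangle .
\ee
Every ground state of (\ref{H}) then has the following properties.
\begin{enumerate}
\item If $h<\Delta_0/2$, then $M/\Delta_0\to0$, $n_b\to x_b\nf$, and $n_\varepsilon\to0$ for every $\varepsilon>0$.
\item If
\be
h\ge\frac{\Delta_0}{\sqrt2}\qquad{\rm and}\qquad
\ln\frac{2h}{\Delta_0}+0.96\,x_b\frac{h^2}{\Delta_0^2}<0.411,
\label{window}
\ee
then $M\ge c\Delta_0$, $n_b\le C$, and $n_\varepsilon\ge c$ for some $\varepsilon>0$ independent of $g$. The same holds in the Gibbs state if $T/\Delta_0$ is below a positive constant.
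\item If $h>2.06\Delta_0$, then $n_b\to0$ and $M/2N_0h\to1$.
\end{enumerate}
The window (\ref{window}) has nonzero width for $x_b\le0.13$. It tends to $0.707\le h/\Delta_0<0.754$ as $x_b\to0$.

{\em Result D: termination of FFLO pairing.} If $T>0$ and
\be
x_b\ge C(\Delta_0/T)^2(1+h/T)^6,
\label{D}
\ee
then $\Phi_*=\phi_*$, and $n_\varepsilon\to0$ as $g\to0$ at fixed $x_b$, $h/\Delta_0$ and $T/\Delta_0$. At $T=0$, for $x_b\ge1$ and $h\le C_0\Delta_0$, one has $\phi_*-\Phi_*\le Cx_b^{-1/8}\Delta_0^2$. These constants do not depend on $x_b$, and no crystal structure is assumed.

\section{Local density approximation for the pair field}
\label{sec:lda}

\subsection{Convexity bounds}

We begin with a bound of the type used by Kennedy and Lieb~\cite{KL}. Put $u=\overline{|\Delta|^2}$. In the plane-wave basis, the diagonal elements of $\cH^2$ are $\xi_k^2+u$. If $\psi$ is concave and $\varphi(E)\le\psi(E^2)$, Jensen's inequality therefore gives
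\be
\Phi[\Delta]-K[\Delta]\ge\frac uU+\int_k[\xi_k-\psi(\xi_k^2+u)].
\label{jensen}
\ee

We also need to compare temperatures. For a constant field, the entropy of mode $k$ is at most $C\min(1,e^{-(|\xi_k|-h)/2T})$. The entropy density is thus at most $C(h+T)$, and for $T'\ge T$
\be
0\le\phi_T(\Delta)-\phi_{T'}(\Delta)\le C(T'-T)(h+T').
\label{entropy}
\ee

To choose $\psi$, put $t=h+T$. Since $T\ln(1+e^{y/T})$ increases with $T$, and $\ln(1+3y)\le3\ln(1+y)$,
\[
\fl \varphi(E)-|E|=\sum_\pm T\ln(1+e^{(\pm h-|E|)/T})
\le2t\ln(1+3e^{-|E|/t})\le6t\ln(1+e^{-|E|/3t}).
\]
Thus $\varphi$ is bounded by its value at zero field and temperature $3t$, which is concave in $E^2$. We use this in (\ref{jensen}) and then lower the temperature to zero with (\ref{entropy}), at a cost $Ct^2$.

What remains is the BCS energy at $h=T=0$, a convex function of $u$. Let $e_0=2\int_{\xi_k<0}\xi_k$. For small $\Delta_0$, the minimum of this function is $e_0-N_0\Delta_0^2/2+o(\Delta_0^2)$, and its slope at $u=4\Delta_0^2$ is $N_0\ln2+o(1)$. Hence, for $h,T\le C_0\Delta_0$,
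\be
\Phi[\Delta]\ge e_0+K[\Delta]+c\,\overline{|\Delta|^2}-C\Delta_0^2 .
\label{coercive}
\ee

\subsection{Gradient bound}

Our main tool for classical fields is the following inequality. It holds for every $\mu$, every field $\Delta(x)$, every $T'\ge T$ with $T'>0$, and $\alpha=1$ or $2$:
\bea
\Phi[\Delta]&\ge&\overline{\phi(\Delta(x))}+K[\Delta]-C(T'-T)(h+T')\nonumber\\
&&-C\Big(1+\frac h{T'}\Big)^6\sum_q\Big(\frac{|q|}{T'}\Big)^\alpha|\Delta_q|^2 .
\label{lda}
\eea
As in the derivation of Ginzburg-Landau theory in Ref.~\cite{FHSS}, we use resolvents at Matsubara frequencies. Here we expand about the local value of the field, so that $\Delta$ need be neither small nor slowly varying.

Because $F[\Delta]$ decreases with temperature, (\ref{entropy}) reduces the proof to the case $T'=T>0$. Let $G=(\cH-h-i\omega)^{-1}$. Let $G_y$ be the same resolvent for the constant field $\Delta(y)$, and define
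\[
\delta G(\omega)=\frac1V\sum_y\tr(G-G_y)(y,y).
\]
The product formula for the hyperbolic cosine in (\ref{F}) gives
\be
\Phi[\Delta]-K[\Delta]-\overline{\phi(\Delta(x))}
=2T\sum_{n\ge0}\int_{(2n+1)\pi T}^\infty{\rm Im}\,\delta G(\omega)\,d\omega .
\label{matsubara}
\ee

Write $\cG(r;\Delta)=\cG(-r;\Delta)$ for the resolvent kernel in a constant field. Let $s_j(r)=\sup_\Delta\|\partial^j\cG(r;\Delta)\|$, where $\partial$ is the gradient in the complex $\Delta$ plane. With $W_y=\hat\Delta-\hat\Delta(y)$, we have the exact identity
\[
G-G_y=-G_yW_yG_y+G_yW_yGW_yG_y .
\]
Since $\|G\|\le1/\omega$, the $(y,y)$ element of the last term is at most $\omega^{-1}\sum_rs_0(r)^2|\Delta(y+r)-\Delta(y)|^2$. For the first term we sum over $y$ and symmetrize:
\[
\fl \sum_y\tr(G_yW_yG_y)(y,y)=\frac12\sum_{x,y}\tr\Big\{\big[\cG(x-y;\Delta(y))^2-\cG(x-y;\Delta(x))^2\big]
\big[\hat\Delta(x)-\hat\Delta(y)\big]\Big\}.
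\]
This is also quadratic in differences of $\Delta$, with weight $Cs_0s_1$. Using $|e^{iq\cdot r}-1|^2\le2|q|^\alpha|r|^\alpha$, we obtain
\be
|\delta G|\le C\sum_r|r|^\alpha\Big(\frac{s_0^2}{\omega}+s_0s_1\Big)\sum_q|q|^\alpha|\Delta_q|^2 .
\label{dG}
\ee

It remains to bound the sum over $r$. Put $\Lambda=1+h/T$ and $t=|\Delta|$. For $\omega\ge\pi T$, the triangle inequality shows that the momentum-space resolvent has norm at most $\Lambda(\xi_k^2+t^2+\omega^2)^{-1/2}$. Each derivative with respect to $\Delta$ or $k$ produces one more resolvent. Parseval's identity and the bounded density of states then give
\[
\sum_r|r|^{2i}\|\partial^j\cG\|^2\le C\Lambda^{2(1+i+j)}(t^2+\omega^2)^{-1/2-i-j}
\]
for $i=0,1$ and $j=0,1,2$. By gauge covariance, $\|\partial^j\cG\|$ depends on $\Delta$ only through $t$, and it vanishes as $t\to\infty$. Hence $s_j^2\le2\int_0^\infty\|\partial^j\cG\|\,\|\partial^{j+1}\cG\|\,dt$. The Cauchy-Schwarz inequality in $r$ now yields
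\[
\sum_r|r|^\alpha s_j^2\le C\Lambda^{5+2j}\omega^{-1-\alpha-2j},\qquad j=0,1 .
\]
The sum over $r$ in (\ref{dG}) is therefore at most $C\Lambda^6\omega^{-2-\alpha}$. Inserting this in (\ref{matsubara}) proves (\ref{lda}).

For $\alpha=2$, the last term of (\ref{lda}) can be absorbed by the molecular kinetic energy. If $g^2(1+h/T')^6\le cT'^2$, then
\be
\Phi[\Delta]\ge\overline{\phi(\Delta(x))}+\frac12K[\Delta]-C(T'-T)(h+T').
\label{stiff}
\ee

\section{Quantum and thermal fluctuations}
\label{sec:fluct}

We treat the slow molecules with the Berezin-Lieb coherent-state method~\cite{BL}, as applied to Bose gases and polarons in Ref.~\cite{LSY}. We remove the fast molecules by a unitary transformation. The use of excitation numbers to control such a transformation, and of an imaginary-time integral to factorize its energy denominator, follows work on the dilute Fermi gas~\cite{Dilute}.

\subsection{Slow molecules}

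Split the coupling in (\ref{H}) into slow and fast parts, $W_<+W_>$. Let $\Omega_<[\rho]$ be $\Omega[\rho]$ with $W_>$ omitted. For any state with $\sum_q\omega_q\langle b_q^\dagger b_q\rangle\le CV$, we claim that
\be
\Omega_<[\rho]\ge\E\Phi[\Delta]+\Omega_B-C\kappa^3\big[\kappa^2+\nu+T\ln(1/\kappa)\big].
\label{slow}
\ee
At $T=0$ the condition on the state is not needed.

The energy is reproduced exactly by substituting $b_q\to z_q$ and $b_q^\dagger b_q\to|z_q|^2-1$ for the slow modes and averaging with $p(z)\rho_z$. Concavity of $-y\ln y$ gives $S(\rho)\le\E S(\rho_z)-\E\ln p$. Applying the Gibbs variational principle to each $\rho_z$, we find
\[
\Omega_<[\rho]\ge\E\Phi[\Delta]+\Omega_B-\frac1V\sum_{|q|\le\kappa}\omega_q+\frac TV\E\ln p .
\]
Here we also used that the free fast modes have grand potential at least $\Omega_B$. A Gaussian maximizes the entropy at fixed second moments, so
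\[
\fl -\E\ln p\le\sum_{|q|\le\kappa}\big(1+\ln\E|z_q|^2\big)
\le\sum_{|q|\le\kappa}\big[\kappa^3\omega_q\E|z_q|^2-\ln(\kappa^3\omega_q)\big]\le CV\kappa^3\ln\frac1\kappa .
\]
This proves (\ref{slow}).

\subsection{Number of excitations}

For the rest of this section we assume the conditions of Result B and put $\ell=\ln(1/\Delta_0)$. Then $c\le1/U\le C\ell$, so that $cg^2\le\nu\le C\ell\Delta_0^2$.

Write $c_{x\sigma}=a_{x\sigma}+d_{x\sigma}^\dagger$, where $a$ annihilates particles and $d$ annihilates holes of the \emph{balanced} Fermi sea. Write $b_x=b_x^<+\beta_x$ for the slow and fast parts of the molecular field. Let $N_f$ count particles and holes, and let $N_<$ and $N_\beta$ count slow and fast molecules. In numerical bounds these symbols stand for expectation values.

Let $H_0\ge0$ be the free excitation energy, with one-particle energies $|\xi_k|$ and $\omega_q$. Separating the modes with $|\xi_k|\le\eta$ gives
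\be
N_f\le H_0/\eta+C\eta V,\qquad\eta>0 .
\label{Nf}
\ee
We decompose the pair operator as
\[
P_x=D_x^\dagger+P'_x,\qquad D_x=d_{x\uparrow}d_{x\downarrow},\qquad
P'_x=c_{x\downarrow}a_{x\uparrow}-d_{x\uparrow}^\dagger a_{x\downarrow}.
\]
Each fermion operator has norm at most one, so
\be
\sum_xD_x^\dagger D_x\le N_f,\qquad\sum_xP'^\dagger_xP'_x\le2N_f .
\label{pauli}
\ee

To bound $H$ from below, we set aside a fraction $3/\ell$ of $H_0$ and treat the remaining terms in three steps.

First, we complete the square in the fast modes. Their remaining energy plus $W_>$ is at least $-2g^2\sum_{|q|>\kappa}P_q^\dagger P_q/\omega_q$. By $[D_q,D_q^\dagger]\le1$, the bounds (\ref{pauli}) and $\int_q1/\omega_q\le C$, this is at least $-Cg^2(V+\kappa^{-2}N_f)$.

Second, the remaining energy of the atoms and slow modes, plus $W_<$, is $1-3/\ell$ times a zero-field Hamiltonian of the same form with coupling $g/(1-3/\ell)$. This change lowers $1/U$ by at most a constant. By (\ref{gap}), it raises $\Delta_0$ by at most a constant factor. Equations (\ref{slow}) and (\ref{coercive}) at $T=0$ then bound this part below by $-C\Delta_0^2V$.

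Third, $|N_\uparrow-N_\downarrow|\le N_f$ and $h+g^2\kappa^{-2}\le C\Delta_0$. We bound the resulting term $C\Delta_0N_f$ using (\ref{Nf}) with $\eta=C\ell\Delta_0$. Altogether,
\[
H\ge Ve_0+2H_0/\ell-C\ell\Delta_0^2V .
\]

The free gases satisfy $\langle H_0\rangle/\ell-TS\ge-CV(\ell T^2+\ell^{3/2}T^{5/2})$. Any state with $\Omega[\rho]\le e_0$ therefore has $\langle H_0\rangle\le C\ell^2\Delta_0^2V$, and hence
\be
\frac{N_f}V\le C\ell\Delta_0,\qquad
\frac{N_\beta}V\le\frac{C\ell^2\Delta_0^2}{\kappa^2},\qquad
\frac{N_<}V\le\frac{C\ell^2\Delta_0^2}{g^2}.
\label{numbers}
\ee
This applies to the equilibrium state, because the Fermi sea is a trial state with $\Omega[\rho]=e_0$.

\subsection{Fast molecules}

Write $W_>=A+A^\dagger+R$, where $A=g\sum_x\beta_x^\dagger D_x^\dagger$ creates one molecule and two holes. By (\ref{pauli}), the remainder obeys
\be
|\langle R\rangle|\le Cg\sqrt{N_\beta N_f}.
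\label{R}
\ee
To remove $X=A+A^\dagger$, we define
\[
A_t=e^{-tH_0}Ae^{tH_0},\qquad B=\int_0^\infty A_t\,dt,\qquad\Sigma=B-B^\dagger .
\]
At finite $V$, the generator $\Sigma$ is linear in boson operators with bounded coefficients, so $e^\Sigma$ is a well-defined unitary. It commutes with $N_\uparrow-N_\downarrow$, with $N_f-2N_\beta$, and with all slow-mode operators. Since $[H_0,\Sigma]=X$,
\be
e^\Sigma(H_0+X)e^{-\Sigma}=H_0+\int_0^1s\,e^{s\Sigma}[\Sigma,X]e^{-s\Sigma}ds,
\label{SW}
\ee
where $[\Sigma,X]=-([A^\dagger,B]+{\rm h.c.})$.

Explicitly, $A_t=g\sum_x\beta_x^{t\dagger}D_x^{t\dagger}$. The superscript $t$ means that each mode is weighted by $e^{-t\omega_q}$ or $e^{-t|\xi_k|}$. Define
\[
I_t(x-y)=\{d_{x\sigma},d^{t\dagger}_{y\sigma}\},\qquad J_t(x-y)=[\beta_x,\beta_y^{t\dagger}],
\]
and put $\theta_t=e^{-t\kappa^2/2}$ and $\lambda_t=I_t(0)\le C/(1+t)$. As convolution operators, the kernels $I_t$, $J_t$, $I_t^2$ and $I_tJ_t$ have norms at most $1$, $\theta_t$, $\lambda_t$ and $\lambda_t\theta_t$, respectively. We also have $\|d^t_{x\sigma}\|^2\le\lambda_t$ and $\sum_x\beta_x^{t\dagger}\beta_x^t\le\theta_t^2N_\beta$. The time integrals that we need are
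\[
\int_0^\infty\theta_t\,dt=\frac2{\kappa^2},\qquad
\int_0^\infty\theta_t\lambda_t^{1/2}dt\le\frac C\kappa,\qquad
\int_0^\infty\theta_t\lambda_t\,dt\le C\ell .
\]

We first check that the transformation preserves (\ref{numbers}). We have $[N_\beta,\Sigma]=B+B^\dagger$ and $|\langle B\rangle|\le Cg\ell\sqrt{VN_\beta}$. Thus $\sqrt{N_\beta/V}$ changes by at most $Cg\ell$ under $e^{s\Sigma}$ for $|s|\le1$. Since $N_f-2N_\beta$ and $N_<$ are conserved, all three bounds persist.

Next, normal ordering gives
\bea
\fl [A^\dagger,A_t]=g^2\sum_{x,y}\Big\{J_tI_t^2-J_tI_t\sum_\sigma d_{y\sigma}^{t\dagger}d_{x\sigma}
+J_tD_y^{t\dagger}D_x\nonumber\\
+I_t^2\beta_y^{t\dagger}\beta_x
-I_t\sum_\sigma(d_{y\sigma}^t\beta_y^t)^\dagger d_{x\sigma}\beta_x\Big\},
\label{comm}
\eea
with all kernels evaluated at $x-y$. By the Cauchy-Schwarz inequality and the norms above, the four operator terms have expectation at most $Cg^2\theta_t(N_f+\lambda_t^{1/2}N_\beta)$ in magnitude. Their time integral is therefore at most
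\be
Cg^2(\kappa^{-2}N_f+\kappa^{-1}N_\beta).
\label{err1}
\ee

The first term of (\ref{comm}) contributes to (\ref{SW}) the constant
\[
-g^2V\int_k\int_{k'}\frac1{\omega_{k+k'}+|\xi_k|+|\xi_{k'}|},
\]
where $|k|,|k'|<\kf$ and $|k+k'|>\kappa$. Dropping the last restriction changes the integral by $O(\kappa^3\ell)$, and setting $\nu=0$ changes it by $O(\nu)$. With $s=|k-k'|/2\kf$, the denominator is then $2\kf^2(1-s^2)$. At fixed $k-k'$, the vector $(k+k')/2$ fills a volume $(2\pi/3)\kf^3(1-s)^2(2+s)$. The integral becomes
\[
\frac{\kf^4}{6\pi^4}\int_0^1\frac{s^2(1-s)(2+s)}{1+s}\,ds=\frac{(8\ln2-5)\kf^4}{24\pi^4}=e_2 .
\]

Finally, the transformation acts on $W_<=Y+Y^\dagger$, where $Y=g\sum_xb_x^{<\dagger}P_x$. We have $[Y,A_t]=0$ and
\[
[Y^\dagger,A_t]=g^2\sum_{x,y}\beta_y^{t\dagger}b_x^<\Big(I_t^2-I_t\sum_\sigma d_{y\sigma}^{t\dagger}c_{x\sigma}^\dagger\Big).
\]
The same estimates give
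\be
|\langle[\Sigma,W_<]\rangle|\le Cg^2\kappa^{-1}\sqrt{N_\beta N_<}.
\label{err2}
\ee

We now insert (\ref{numbers}) and $g\le C_0\Delta_0$. Per site, the errors (\ref{R}), (\ref{err1}) and (\ref{err2}) add up to at most
\[
C\ell^2\Big(\frac{\Delta_0^{5/2}}\kappa+\frac{\Delta_0^3}{\kappa^2}+\frac{\Delta_0^4}{\kappa^3}\Big).
\]
Apart from logarithms, this is small compared with $\Delta_0^2$ when $\kappa\gg\Delta_0^{1/2}$. The error in (\ref{slow}) is small when $\kappa\ll\Delta_0^{2/5}$. The two ranges overlap, and the choice $\kappa=\Delta_0^{5/12}$ makes every error $O(\ell^2\Delta_0^{25/12})$. The entropy is unitarily invariant. Hence, if $\rho'=e^\Sigma\rho e^{-\Sigma}$ and either state obeys (\ref{numbers}), then
\be
\Omega[\rho]=\Omega_<[\rho']-g^2e_2+O(\Delta_0^{2+1/13}).
\label{compare}
\ee

\subsection{Grand potential}

For the lower bound in Result B, let $\rho$ be the equilibrium state. Since $\Sigma$ does not act on the slow modes, $\rho$ and $\rho'$ have the same distribution $p(z)$. The molecular energy of $\rho'$ is at most $CV$, because its slow part is unchanged and $N_\beta$ obeys (\ref{numbers}). Equations (\ref{compare}) and (\ref{slow}), together with $|\Omega_B|\le CT^{5/2}$, give
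\be
\Omega\ge\E\Phi[\Delta]-g^2e_2-C\Delta_0^{2+1/13}.
\label{lower}
\ee

For the upper bound, take a minimizer of $\Phi$. Let $\rho'$ be the product of the corresponding coherent state of all molecular modes and the equilibrium state of the atoms in that field. Then $\Omega[\rho']=\Phi_*\le e_0$, so (\ref{numbers}) holds. In a product state, $|\langle X\rangle|\le2g\sum_x|\langle\beta_x\rangle||\langle D_x\rangle|$ obeys the same bound (\ref{R}) as $R$. Thus $\Omega_<[\rho']\le\Phi_*+C\Delta_0^{2+1/13}$. Using $e^{-\Sigma}\rho'e^\Sigma$ as a trial state in (\ref{compare}), we obtain
\be
\Omega\le\Phi_*-g^2e_2+C\Delta_0^{2+1/13}.
\label{upper}
\ee
Since $\Phi[\Delta]\ge\Phi_*$, the bounds (\ref{lower}) and (\ref{upper}) prove Result B.

\section{Phase diagram}
\label{sec:pd}

\subsection{The BEC-BCS crossover}

Result A needs only cruder estimates. The coupling in (\ref{H}) is at least $-\frac12\sum_q\omega_qb_q^\dagger b_q-2UV$. A further quarter of the molecular energy controls the molecular entropy, and the atomic energy and entropy are $O(V)$. The equilibrium state therefore has $\sum_q\omega_q\langle b_q^\dagger b_q\rangle\le CV$, and so
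\[
|\langle W_>\rangle|\le2g\sqrt{VN_\beta}\le CgV/\kappa .
\]
We now use (\ref{slow}) with $\kappa=g^{1/4}$, followed by (\ref{stiff}) with $T'=\max(T,C'g^{1/4})$ and $C'$ large. This gives
\be
\Omega\ge\Omega_B+\E\,\overline{\phi(\Delta(x))}+\frac12\E K[\Delta]-Cg^{1/4}.
\label{Alower}
\ee
Conversely, take the product of a uniformly displaced thermal state of molecules and the corresponding atomic equilibrium state. It gives $\Omega\le\Omega_B+\phi_*$, which completes the proof of (\ref{A}).

The function $\Omega$ is concave in $(\mu,h,1/U)$, and the limit of $\Omega_B$ does not depend on these variables. The first derivatives of $\Omega$ therefore converge to those of $\phi_*$ wherever the latter exist. These derivatives give the density of open-channel atoms, the magnetization and $g^2n_b$. They distinguish the SF, SF$_{\rm M}$ and N states, and their limits jump across each first-order line of $\phi_*$. In this sense the grand-canonical phase diagram obtained from (\ref{phi}), including its tricritical and critical end points, is exact as $g\to0$.

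Equation (\ref{A}) also describes coexistence. On all but a vanishing fraction of sites, $\Delta(x)$ is close to a global minimizer of $\phi$, and $\E\,\overline{|\nabla\Delta|^2}\le Cg^{9/4}$. The proof of (\ref{Alower}) applies equally to any state whose grand potential exceeds $\Omega$ by $o(1)$. This includes states of intermediate magnetization on a first-order line. At fixed $U$, a lattice of domain walls spaced by a few coherence lengths therefore cannot replace phase separation at a sufficiently narrow resonance.

\subsection{Large molecular fraction}

Under condition (\ref{D}), we may take $T'=T$ in (\ref{stiff}). Then $\Phi[\Delta]\ge\phi_*+K[\Delta]/2$ for every field, so $\Phi_*=\phi_*$. Result B gives $\E K=o(\Delta_0^2)$. By (\ref{husimi}),
\be
n_\varepsilon\le\frac{2\,\E K[\Delta]}{\varepsilon^2\Delta_0^2},
\label{empty}
\ee
which tends to zero. At $T=0$ we instead take $T'=C'\Delta_0x_b^{-1/8}$ in (\ref{stiff}), with $C'$ large. This proves Result D.

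\subsection{Superfluid and normal states at zero temperature}

Consider first $h<\Delta_0/2$. Let $\psi(u)=h+u/4h$ for $u<4h^2$ and $\psi(u)=\sqrt u$ otherwise. This function is concave and lies above $\max(\sqrt u,h)$. The right side of (\ref{jensen}) is then convex in $u$. For $u\ge4h^2$ it equals the zero-field BCS energy, so its minimum is at $u=\Delta_0^2$. Hence
\[
\Phi[\Delta]\ge\phi(\Delta_0)+K[\Delta].
\]
Result B now gives $\Omega=\phi(\Delta_0)-g^2e_2+o(\Delta_0^2)$ and $\E K=o(\Delta_0^2)$. Concavity in $h$ and $1/U$ yields $M/\Delta_0\to0$ and $g^2n_b/\Delta_0^2\to1$, and (\ref{empty}) yields $n_\varepsilon\to0$. This is Result C(i).

For large $h$ we use an identity for differences of projections~\cite{BBHS}. Let $\Pi$ and $\Pi_0$ project onto the negative spectrum of $\cH-h$ and $\xi\tau_3-h$, respectively, and let $Z=\Pi-\Pi_0$. Since $Z^2=(1-\Pi_0)Z(1-\Pi_0)-\Pi_0Z\Pi_0$,
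\[
V(F[\Delta]-F[0])=\Tr|\xi\tau_3-h|Z^2+\Tr\hat\Delta Z .
\]
We keep only the Nambu off-diagonal elements of $Z$ and complete the square in each of them. With $\bar\xi_k=(\xi_{k+q/2}+\xi_{k-q/2})/2$ and $w_k=(\xi_{k+q/2}-\xi_{k-q/2})/2$, this gives
\be
\Phi[\Delta]-\phi(0)\ge\sum_q|\Delta_q|^2\Big[\frac1U-\int_k\frac1{2\max(|\bar\xi_k|,|h-w_k|)}\Big].
\label{normal}
\ee
To avoid vanishing denominators at finite $V$, one first replaces $|\xi\tau_3-h|$ by its maximum with $\eta>0$. This costs at most $C\eta^2$ per site, and $\eta$ is sent to zero after $V\to\infty$.

Only $|q|\le\kappa$ is needed. Near the Fermi surface $w_k=k\cdot q$. Evaluating $|k|$ in $w_k$ on the sphere $\bar\xi_k=0$ changes the denominator by a relative amount $O(\kappa)$, and hence the integral by $O(\kappa\ell)$. The radial integral is then elementary. Uniformly in $q$, the bracket in (\ref{normal}) equals
\[
N_0[\ln(2h/\Delta_0)+L(\zeta)-1]+o(1),
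\]
where $\zeta=\vf|q|/2h$ and
\be
\fl L(\zeta)=\frac12\int_{-1}^1\ln|1-\zeta s|\,ds
=\frac{(1+\zeta)\ln(1+\zeta)-(1-\zeta)\ln|1-\zeta|}{2\zeta}-1 .
\label{L}
\ee
This is the familiar FFLO function~\cite{FFLO}. Its minimum is $-0.41137\ldots$, at $\zeta\approx1.2$.

Since $\ln4.12>1.415$, the bracket is bounded below by a positive constant for $h>2.06\Delta_0$. Result B then gives $\E\,\overline{|\Delta|^2}=o(\Delta_0^2)$ and $\Omega=\phi(0)-g^2e_2+o(\Delta_0^2)$. The density of slow molecules vanishes by (\ref{husimi}), and that of fast molecules by (\ref{numbers}). Concavity in $h$ gives $M/2N_0h\to1$. This is Result C(iii).

\section{Fulde-Ferrell-Larkin-Ovchinnikov pairing}
\label{sec:fflo}

\subsection{Energetics}

We first recall the mean-field comparison~\cite{FFLO,SR}, which we use only as a variational bound. For the field $\Delta e^{iq\cdot x}$, the operator $\cH$ splits into $2\times2$ blocks. At $T=0$,
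\[
F=\int_k\Big[\xi_k-\max\Big(\sqrt{\bar\xi_k^2+\Delta^2},|h-w_k|\Big)\Big].
\]
Let $\Delta_0\to0$ at fixed $\Delta/\Delta_0$, $h/\Delta_0$, $x_b$ and $\zeta$. Using (\ref{gap}) and integrating over $\xi$, we find
\be
\fl \frac{\Phi-\phi(0)}{N_0}=\frac12\int_{-1}^1\Xi(\Delta,h|1-\zeta s|)\,ds
+\frac23x_b\zeta^2\frac{h^2}{\Delta_0^2}\Delta^2+o(\Delta_0^2).
\label{FF}
\ee
Here $\Xi(0,y)=0$, and
\[
\frac{\partial\Xi}{\partial\Delta^2}=\ln\frac{y+\sqrt{y^2-\Delta^2}}{\Delta_0}\quad(\Delta<y),\qquad
\frac{\partial\Xi}{\partial\Delta^2}=\ln\frac\Delta{\Delta_0}\quad(\Delta>y).
\]

For constant fields, (\ref{coercive}) confines the minimizer to $\Delta\le C\Delta_0$, where the convergence in (\ref{FF}) is uniform. The function $\Xi(\Delta,h)$ is concave in $\Delta^2$ below $\Delta=h$ and convex above it. Its minimum is $\min(0,h^2-\Delta_0^2/2)$. Thus $\phi_*=\phi(0)+o(\Delta_0^2)$ for $h\ge\Delta_0/\sqrt2$.

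For the plane wave, the coefficient of $\Delta^2$ in (\ref{FF}) at small amplitude is
\[
\ln(2h/\Delta_0)+L(\zeta)+\frac23x_b\zeta^2h^2/\Delta_0^2 .
\]
Since $L(6/5)<-0.411$, this coefficient is negative at $\zeta=6/5$ throughout the window (\ref{window}). Choosing $\Delta/\Delta_0$ small but fixed, we obtain
\be
\Phi_*\le\phi_*-\eta\Delta_0^2,
\label{gain}
\ee
with $\eta>0$ independent of $g$. Raising the temperature lowers $\Phi_*$, and by (\ref{entropy}) it lowers $\phi_*$ by at most $CT(h+T)$. Hence (\ref{gain}) persists, with a smaller $\eta$, for sufficiently small fixed $T/\Delta_0$.

\subsection{Momentum distribution of the exact state}

We now turn this energy gain into a property of the equilibrium state of (\ref{H}). The argument does not require knowing which field minimizes $\Phi$.

By Result B and (\ref{gain}), $\E\Phi[\Delta]\le\phi_*-\frac12\eta\Delta_0^2$ for small $g$. Apply (\ref{lda}) with $\alpha=1$ and $T'=T+\tau\Delta_0$. Choose the fixed number $\tau>0$ so that $C(T'-T)(h+T')\le\frac14\eta\Delta_0^2$. Since $\phi\ge\phi_*$ and $K\ge0$, only the last term of (\ref{lda}) can supply the rest of the gain. Therefore
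\be
\sum_q|q|\,\E|\Delta_q|^2\ge c\Delta_0^3 .
\label{first}
\ee
On the other hand, (\ref{coercive}) and $\E\Phi\le e_0$ give
\be
\sum_q\E|\Delta_q|^2\le C\Delta_0^2,\qquad
\sum_qq^2\,\E|\Delta_q|^2\le Cg^2\Delta_0^2\le C\Delta_0^4 .
\label{moments}
\ee

By the first bound in (\ref{moments}), the momenta $|q|<\varepsilon\Delta_0$ contribute at most $C\varepsilon\Delta_0^3$ to (\ref{first}). By the second, so do the momenta $|q|>\Delta_0/\varepsilon$. For a small fixed $\varepsilon$, the shell between them thus carries at least half of the lower bound (\ref{first}). It follows that
\[
\sum_{\varepsilon\Delta_0\le|q|\le\Delta_0/\varepsilon}\E|\Delta_q|^2\ge c\,\varepsilon\Delta_0^2 .
\]
For small $g$ this shell lies among the slow modes, and it contains $O(V\Delta_0^3)$ of them. Equation (\ref{husimi}) then gives
\be
n_\varepsilon\ge c\,\varepsilon\,x_b\nf-O(\Delta_0^3).
\label{shell}
\ee

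The total molecular density is bounded, by (\ref{moments}) and (\ref{numbers}). Finally, (\ref{jensen}) shows that $\Phi_*=\phi_*$ at $h=0$, and $\phi_*$ decreases with $h$. Result B, the gain (\ref{gain}) and concavity therefore give $M\ge[\Omega(0)-\Omega(h)]/h\ge c\Delta_0$. This completes the proof of Result C.

\subsection{Experimental signatures}

The quantity bounded in (\ref{shell}) is the momentum distribution of closed-channel molecules, which is accessible by time-of-flight imaging. In the window (\ref{window}), a finite fraction of the molecules has momenta of order $h/\vf$. The mean occupation of these modes grows as $\gamma^{-3/2}$, so they are strongly Bose degenerate. The same shell holds a vanishing density of molecules in the low-field superfluid and in the high-field normal state. This distinction does not depend on the crystal structure, and it remains valid if thermal fluctuations destroy Bragg peaks, as discussed in Refs.~\cite{RV,Wang}.

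\section{Concluding remarks and outlook}
\label{sec:end}

We have derived the phase diagram of an imbalanced Fermi gas near a narrow resonance from its many-body Hamiltonian, with no ansatz for the state. At fixed pairing scale, the uniform mean-field theory is the exact limit on both sides of the resonance. When the gap is of order $\sqrt\gamma\,\mu$, the exact limit is instead a minimization over all pair fields. At small molecular fraction, the ground state then passes from a balanced superfluid, through a regime of finite-momentum pairing, to a normal gas.

Several questions remain open. We have proved that the limiting equation of state has jumps, but not that $\Omega$ is singular at nonzero $g$. Result C does not determine the structure of the FFLO state or its precise boundaries, which it places between $\Delta_0/2$ and $2.06\Delta_0$. Result D shows that FFLO pairing ends at a finite molecular fraction for each $T/\Delta_0>0$. At $T=0$ it shows only that the energy gain vanishes as $x_b\to\infty$. Finally, our error exponents are unlikely to be optimal, and sharper estimates would be needed for a quantitative comparison with a particular resonance.

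\begin{thebibliography}{99}
\bibitem{Expt} M. W. Zwierlein, A. Schirotzek, C. H. Schunck and W. Ketterle, Science {\bf 311}, 492 (2006); G. B. Partridge et al., Science {\bf 311}, 503 (2006).
\bibitem{SR} D. E. Sheehy and L. Radzihovsky, Phys. Rev. Lett. {\bf 96}, 060401 (2006); Ann. Phys. {\bf 322}, 1790 (2007).
\bibitem{Parish} M. M. Parish, F. M. Marchetti, A. Lamacraft and B. D. Simons, Nature Phys. {\bf 3}, 124 (2007).
\bibitem{RS} L. Radzihovsky and D. E. Sheehy, {\em Imbalanced Feshbach-resonant Fermi gases}, Rep. Prog. Phys. {\bf 73}, 076501 (2010).
\bibitem{FFLO} P. Fulde and R. A. Ferrell, Phys. Rev. {\bf 135}, A550 (1964); A. I. Larkin and Yu. N. Ovchinnikov, Sov. Phys. JETP {\bf 20}, 762 (1965).
\bibitem{Clogston} A. M. Clogston, Phys. Rev. Lett. {\bf 9}, 266 (1962); B. S. Chandrasekhar, Appl. Phys. Lett. {\bf 1}, 7 (1962).
\bibitem{Crystal} J. A. Bowers and K. Rajagopal, Phys. Rev. D {\bf 66}, 065002 (2002); R. Combescot and C. Mora, Europhys. Lett. {\bf 68}, 79 (2004).
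\bibitem{Devreese} J. P. A. Devreese and J. Tempere, arXiv:1310.3840.
\bibitem{RV} L. Radzihovsky and A. Vishwanath, Phys. Rev. Lett. {\bf 103}, 010404 (2009).
\bibitem{Wang} J. Wang, Y. Che, L. Zhang and Q. Chen, arXiv:1703.00161.
\bibitem{Recent} F. Pirolo, L. Pisani and P. Pieri, arXiv:2607.28335; W. T. Lou et al., arXiv:2604.24883.
\bibitem{OneD} G. Orso, Phys. Rev. Lett. {\bf 98}, 070402 (2007); H. Hu, X.-J. Liu and P. D. Drummond, Phys. Rev. Lett. {\bf 98}, 070403 (2007).
\bibitem{Reduced} J.-B. Bru and W. de Siqueira Pedra, Rev. Math. Phys. {\bf 22}, 233 (2010); C. Hainzl and R. Panza, arXiv:2609.04060, and references therein.
\bibitem{FHS} A. Freiji, C. Hainzl and R. Seiringer, J. Math. Phys. {\bf 53}, 012101 (2012).
\bibitem{LR} M. Lemm and B. Roos, arXiv:2610.38961.
\bibitem{GR} A. V. Andreev, V. Gurarie and L. Radzihovsky, Phys. Rev. Lett. {\bf 93}, 130402 (2004); V. Gurarie and L. Radzihovsky, Ann. Phys. {\bf 322}, 2 (2007).
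\bibitem{KL} T. Kennedy and E. H. Lieb, Physica A {\bf 138}, 320 (1986).
\bibitem{FHSS} R. L. Frank, C. Hainzl, R. Seiringer and J. P. Solovej, J. Amer. Math. Soc. {\bf 25}, 667 (2012).
\bibitem{BL} F. A. Berezin, Math. USSR Izv. {\bf 6}, 1117 (1972); E. H. Lieb, Commun. Math. Phys. {\bf 31}, 327 (1973).
\bibitem{LSY} E. H. Lieb, R. Seiringer and J. Yngvason, Phys. Rev. Lett. {\bf 94}, 080401 (2005); E. H. Lieb and L. E. Thomas, Commun. Math. Phys. {\bf 183}, 511 (1997).
\bibitem{Dilute} M. Falconi, E. L. Giacomelli, C. Hainzl and M. Porta, Ann. Henri Poincar\'e {\bf 22}, 2283 (2021); E. L. Giacomelli, C. Hainzl, P. T. Nam and R. Seiringer, arXiv:2409.17914.
\bibitem{BBHS} V. Bach, J.-M. Barbaroux, B. Helffer and H. Siedentop, Commun. Math. Phys. {\bf 201}, 445 (1999).
\end{thebibliography}

\end{document}
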